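\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\emptyroom}{\varepsilon}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short elementary proof of Young's product formula, conjectured by
Kenyon and Szendr\H{o}i, for the generating function of pyramid partitions of
length $n$.  A double count of bricks relates the lengths $n$ and $n+1$.
Together with a symmetry of the pile, this determines the generating function
up to a factor in one variable.  That factor is found by an involution which
adds or deletes a single brick.  The proof uses no dimers, vertex operators or
symmetric functions, and it does not assume MacMahon's formula for plane
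partitions.
\end{abstract}

\title{Counting pyramid partitions with a symmetry and an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $n \geq 1$, and build an infinite pile of $2 \times 2 \times 1$ bricks from
the top down.  For $k \geq 0$, layer $2k$ is an $(n+k) \times (k+1)$ array of
dark bricks, and layer $2k+1$ is an $(n+k+1) \times (k+1)$ array of light
bricks.  The arrays are aligned and centered on one vertical axis, so that
every brick straddles two bricks of the next layer.  Our terminology comes
from~\cite{Szendroi, Young}.

\begin{definition}
This pile is the \emph{empty room} $\emptyroom_n$.  A finite set
$\pi \subset \emptyroom_n$ is a \emph{pyramid partition of length $n$} if it
contains every brick that rests on one of its members.  We write $\mcP_n$ for
the collection of these sets.
\end{definition}

\begin{definition}
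If $\pi$ has $d(\pi)$ dark bricks and $l(\pi)$ light bricks, its \emph{weight}
is $q_0^{d(\pi)} q_1^{l(\pi)}$.  Put
\[
Z(n;q_0,q_1) = \sum_{\pi \in \mcP_n} q_0^{d(\pi)} q_1^{l(\pi)},
\qquad
M(x,q) = \prod_{k \geq 1} (1-xq^k)^{-k}.
\]
\end{definition}

A pyramid partition with $N$ bricks lies in the top $N$ layers, so the
coefficients of $Z$ are finite.  Up to a sign, $Z(1;q_0,q_1)$ is the
non-commutative Donaldson--Thomas partition function of the
conifold~\cite{Szendroi}.  The following formula was conjectured by
Szendr\H{o}i, extending a conjecture of Kenyon, and was proved by
Young~\cite{Young}.

\begin{theorem}
\label{thm:main}
For every $n \geq 1$,
\begin{equation}
\label{eqn:main}
Z(n;q_0,q_1) = M(1,q_0q_1)^2
\prod_{k \geq 1} (1+q_0^k q_1^{k-1})^{k+n-1}
\prod_{k \geq 1} (1+q_0^k q_1^{k+1})^{\max(k-n+1,0)}.
\end{equation}
In particular, $Z(1;q_0,q_1) = M(-q_1^{-1},q_0q_1)^{-1} Z(\infty;q_0,q_1)$,
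where\footnote{This is the definition of $Z(\infty;q_0,q_1)$ in Section~6
of~\cite{Young}.  The introduction of the arXiv version of that paper has
$-q_1^{-1}$ in place of $-q_1$, which is a misprint.}
\[
Z(\infty;q_0,q_1) = M(1,q_0q_1)^2 M(-q_1,q_0q_1)^{-1}.
\]
\end{theorem}

Young's proof uses the domino shuffling of~\cite{EKLP} to pass from length $n$
to length $n+1$.  He then matches the limiting configurations with pairs of
three-dimensional partitions having a common infinite leg, and counts those with
the topological vertex, following~\cite{BB}.  The wall-crossing approach of
Nagao and Nakajima~\cite{NN} also obtains the factor $M(1,q_0q_1)^2$ from the
topological vertex.  The shortest earlier route known to us is that
of~\cite{YoungBryan}, generalized in~\cite{Nagao, BCC} and made bijective
in~\cite{Betea}.  There one slices $\pi$ into a sequence of partitions, shows
that they interlace alternately by rows and by columns, and reorders an
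infinite product of vertex operators using the skew Cauchy identity and its
dual.

We shall prove Theorem~\ref{thm:main} for all $n$ directly from the bricks.
The idea is that the limiting configurations never have to be counted.  In
suitable variables $z$ and $q$, the series for length $1$ is invariant under
$z \mapsto z^{-1}$.  This invariance and the recurrence in $n$ determine it up to
a factor depending on $q$ alone.  At $z=-1$ all of the nonempty pyramid
partitions cancel in pairs, and this forces the factor to be $M(1,q)^2$.

The recurrence (Lemma~\ref{lem:recurrence}) is Young's; we reprove it by
inclusion--exclusion.  The device of fixing the bricks of one color and summing
over the others goes back to the alternating sign matrix argument
of~\cite{EKLP}, and it parallels the mutation rule for $F$-polynomials
in~\cite{DWZ}.  The passage from $n$ to $n+1$ is interpreted as a mutation
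in~\cite{CJ, NN}.  Our labels for the bricks are a commutative form of the
monomial labels in~\cite{Szendroi}, and our variables are essentially those
of~\cite{Szendroi, CJ}.  To our knowledge, the use of symmetry and cancellation
to finish the computation is new.  No outside result is used below.

\section{Shuffling the bricks}

Let $\bbN = \{0,1,2,\ldots\}$, let $e_1,\ldots,e_4$ be the unit vectors of
$\bbN^4$, and for $m \in \bbZ$ put
\[
B_m = \{ v \in \bbN^4 : v_1+v_2-v_3-v_4 = m \}.
\]
Given $v \in B_{n-1} \cup B_n$, place a brick in layer
$v_1+v_2+v_3+v_4-(n-1)$, with its center at the horizontal position
$(v_1-v_2,\, v_3-v_4)$.  The points with $v_3+v_4=k$ fill out layer $2k$ if they
are in $B_{n-1}$, and layer $2k+1$ if they are in $B_n$.  Thus
\[
\emptyroom_n = B_{n-1} \cup B_n, \qquad
\text{with $B_{n-1}$ dark and $B_n$ light}.
\]
A dark brick $v$ rests on $v+e_1$ and $v+e_2$, and a light brick $v$ rests on
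$v+e_3$ and $v+e_4$.  So a finite set $\pi \subset \emptyroom_n$ belongs to
$\mcP_n$ exactly when
\begin{equation}
\label{eqn:closure}
v \in \pi \ \text{ and } \ v-e_i \in \emptyroom_n
\quad \Longrightarrow \quad v-e_i \in \pi .
\end{equation}
We use this description to define $\emptyroom_0$ and $\mcP_0$ as well.

Now fix $n \geq 0$.  The light bricks of $\emptyroom_n$ and the dark bricks of
$\emptyroom_{n+1}$ are the same set $B_n$.  We shall hold a finite subset
$I \subset B_n$ fixed, and compare the ways of completing it in the two rooms.

\begin{definition}
A point $u \in B_{n-1} \cup B_{n+1}$ is \emph{forced} if $u+e_i \in I$ for some
$i$.  It is \emph{allowed} if every point of $B_n$ of the form $u-e_i$ lies in
$I$.  Let $F_\pm$ and $A_\pm$ be the sets of forced and of allowed points in
$B_{n\pm1}$.
\end{definition}

By~(\ref{eqn:closure}), for a finite set $J \subset B_{n \pm 1}$,
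\begin{equation}
\label{eqn:interval}
\text{$I \cup J$ is a pyramid partition}
\quad \Longleftrightarrow \quad F_\pm \subseteq J \subseteq A_\pm .
\end{equation}
The length is $n$ for the minus sign and $n+1$ for the plus sign.

\begin{lemma}
\label{lem:count}
We have $F_- \subseteq A_-$ if and only if $F_+ \subseteq A_+$.  Moreover,
\[
|F_-| + |A_+| = 2|I|, \qquad |F_+| + |A_-| = 2|I| + n .
\]
\end{lemma}

\begin{proof}
Each of the two inclusions says the following: if $v \in I$, $i \in \{1,2\}$,
$j \in \{3,4\}$ and $v-e_i-e_j \in \bbN^4$, then $v-e_i-e_j \in I$.  They differ
only in whether $e_i$ or $e_j$ is subtracted first.

Write $[\,\cdot\,]$ for the truth value of a statement.  We claim that every
$u \in B_{n+1}$ satisfies
\[
[u-e_1 \in I] + [u-e_2 \in I] = [u \in A_+] + [u-e_1-e_2 \in F_-].
\]
If $u_1$ and $u_2$ are both positive, the terms on the right record whether
both, and whether at least one, of $u-e_1$ and $u-e_2$ lie in $I$.  If just one
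of them is positive, say $u_1$, then each side equals $[u-e_1 \in I]$.  They
cannot both vanish, since $n+1>0$.  This proves the claim, and summing over $u$
gives the first equation.

In the same way, $u \in B_{n-1}$ satisfies
\[
[u-e_3 \in I] + [u-e_4 \in I] = [u \in A_-] + [u-e_3-e_4 \in F_+],
\]
unless $u_3=u_4=0$.  There are exactly $n$ such exceptional points.  Each is
vacuously allowed, so for each the left side is $0$ and the right side is $1$.
Summing over $u$ gives the second equation.
\end{proof}

For example, if $n=1$ and $I=\{e_1\}$, then $F_-=\{0\}$, $A_+=\{2e_1\}$,
$F_+=\emptyset$ and $A_-=\{0,\,e_1+e_3,\,e_1+e_4\}$.

\section{Weighting the bricks}

In order to compare different lengths, we substitute $q_0 = zq^n$ and
$q_1 = z^{-1}q^{1-n}$ in the series for length $n$.  Note that $q_0q_1=q$.

\begin{definition}
For $n \geq 0$, and with $d=d(\pi)$ and $l=l(\pi)$, let
\begin{equation}
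\label{eqn:W}
W_n(z,q) = \sum_{\pi \in \mcP_n} z^{d-l}\, q^{\,l+n(d-l)} .
\end{equation}
\end{definition}

The two exponents determine $d$ and $l$, so $W_n$ is just $Z(n;q_0,q_1)$ with its
monomials renamed.  The map $v \mapsto (v_3,v_4,v_1,v_2)$ sends $B_m$ to
$B_{-m}$ and permutes the $e_i$.  It therefore gives a bijection from $\mcP_0$
to $\mcP_1$ which exchanges $d$ and $l$.  The terms of $W_0$ are $z^{d-l}q^l$
and those of $W_1$ are $z^{d-l}q^d$, so
\begin{equation}
\label{eqn:mirror}
W_0(z,q) = W_1(z^{-1},q).
\end{equation}

\begin{lemma}
\label{lem:recurrence}
For $n \geq 0$ we have $W_n = (1+zq^n)^n\, W_{n+1}$, coefficient by coefficient.
\end{lemma}

\begin{proof}
Put $x=zq^n$.  In $W_n$, the bricks of $B_{n-1}$ and $B_n$ weigh $x$ and $q/x$.
In $W_{n+1}$, the bricks of $B_n$ and $B_{n+1}$ weigh $qx$ and $1/x$.  Sort the
terms of both series by $I = \pi \cap B_n$.  By~(\ref{eqn:interval}) and
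Lemma~\ref{lem:count}, the same sets $I$ occur in both.  The contribution of
such a set to $W_n$ is
\[
(q/x)^{|I|}\, x^{|F_-|}\, (1+x)^{|A_-|-|F_-|},
\]
and its contribution to $W_{n+1}$ is
\[
(qx)^{|I|}\, x^{-|F_+|}\, (1+x^{-1})^{|A_+|-|F_+|}
= (qx)^{|I|}\, x^{-|A_+|}\, (1+x)^{|A_+|-|F_+|}.
\]
Lemma~\ref{lem:count} gives $|I|-|A_+| = |F_-|-|I|$ and
$|A_-|-|F_-| = n+|A_+|-|F_+|$.  Hence the first contribution is $(1+x)^n$ times
the second.
\end{proof}

The case $n=0$ reads $W_0=W_1$.  Combined with~(\ref{eqn:mirror}), it gives the
symmetry
\begin{equation}
\label{eqn:symmetry}
W_1(z,q) = W_1(z^{-1},q).
\end{equation}

From now on we work in the ring $R = \bbZ[z,z^{-1}][[q]]$, which contains every
$W_n$.  Indeed, in $W_1$ the exponent of $q$ is $d \geq 0$.  Also $l \leq 2d$,
because each light brick of $\pi$ is one of the two bricks supporting some dark
brick of $\pi$.  So $W_1 \in R$.  By Lemma~\ref{lem:recurrence}, each
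coefficient of $W_{n+1}$ lies between $0$ and the corresponding coefficient of
$W_n$, so $W_n \in R$ by induction.

\section{A sign-reversing involution}

We need just one value of $W_1$.  To find it, we toggle a light brick on the
outer face $v_2=0$ of the pile.

\begin{lemma}
\label{lem:involution}
$W_1(-1,q) = 1$.
\end{lemma}

\begin{proof}
At $z=-1$, the term of $\pi \in \mcP_1$ is $(-1)^{d-l}q^d$.  The empty partition
contributes $1$.  Any other $\pi$ contains the dark brick $0$ at the apex.  Among
the dark bricks $v \in \pi$ with $v_2=0$, choose one with $v_1$ maximal,
breaking ties by taking $v_3$ maximal.  Let $u$ be the light brick $v+e_1$.

Since $u_2=0$, the only brick resting on $u$ is $v$, which is in $\pi$.  The two
bricks on which $u$ rests, $u+e_3$ and $u+e_4$, are not in $\pi$, by the
maximality of $v_1$.  So if we add $u$ to $\pi$ when it is absent, and delete it
when it is present, we get another pyramid partition with the same dark bricks.
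As $u$ depends only on the dark bricks, this is an involution on the nonempty
elements of $\mcP_1$.  It preserves $d$ and changes $l$ by one, so their terms
cancel in pairs.
\end{proof}

\section{The generating function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
E(z) = \prod_{k \geq 1} (1+zq^k)^k = M(-z,q)^{-1},
\]
which is a unit of $R$.  Iterating Lemma~\ref{lem:recurrence} gives, for every
$n \geq 1$,
\begin{equation}
\label{eqn:iterate}
W_n = \frac{W_1}{E(z)} \prod_{k \geq n} (1+zq^k)^k .
\end{equation}
In particular, $W_1/E(z) \equiv W_n \pmod{q^n}$.  By~(\ref{eqn:W}), a term of
$W_n$ with a positive power of $z$ has $d-l \geq 1$, and so is divisible by
$q^n$.  Since $n$ is arbitrary, $W_1/E(z)$ contains no positive power of $z$.
Neither does $1/E(z^{-1})$, and therefore neither does
\[
C = \frac{W_1(z,q)}{E(z)\,E(z^{-1})}.
\]
By~(\ref{eqn:symmetry}), $C$ is invariant under $z \mapsto z^{-1}$, so it
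contains no negative power of $z$ either.  Thus $C$ is independent of $z$, and
we may compute it at $z=-1$.  Lemma~\ref{lem:involution} gives
\[
C = \frac{1}{E(-1)^2} = M(1,q)^2 .
\]
Substituting $W_1/E(z) = M(1,q)^2 E(z^{-1})$ into~(\ref{eqn:iterate}), we obtain
\[
W_n = M(1,q)^2 \prod_{k \geq n} (1+zq^k)^k \prod_{k \geq 1} (1+z^{-1}q^k)^k .
\]

It remains to restore the names of the monomials.  We have $q=q_0q_1$,
\[
zq^k = q_0^{\,k-n+1} q_1^{\,k-n}
\qquad \text{and} \qquad
z^{-1}q^k = q_0^{\,k+n-1} q_1^{\,k+n}.
\]
Reindexing the first product by $k-n+1$ and the second by $k+n-1$
gives~(\ref{eqn:main}).  When $n=1$ we have $z=q_1^{-1}$, and the two products
are $M(-q_1^{-1},q_0q_1)^{-1}$ and $M(-q_1,q_0q_1)^{-1}$.
\end{proof}

\section{Future work}

We end with two questions.

\begin{enumerate}
\item Vertex operators also give refinements of~(\ref{eqn:main}) with more
variables~\cite{YoungBryan, BCC}, which we have not treated.  Can these be
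recovered from symmetry and a single evaluation?

\item Other crystal models have recurrences coming from mutation.  For which of
them does a specialization like Lemma~\ref{lem:involution} determine the
MacMahon factors that the recurrences miss?
\end{enumerate}

\end{document}
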